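\documentclass[a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\var}{{\rm Var}\,}
\newcommand{\cov}{{\rm Cov}}
\newcommand{\inte}{{\rm int}\,}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Limiting variances of intrinsic volumes of random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_n$ be the convex hull of $n$ independent uniform points in a convex body
$K\subset\R^d$. B\'ar\'any, Fodor and V\'{\i}gh showed that the intrinsic volume $V_s(K_n)$
has variance of order $n^{-(d+3)/(d+1)}$ when $\partial K$ is $C^2_+$. We prove that the
normalized variances and covariances converge, and we express the limits as curvature
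integrals. The only hypothesis on $K$ is that the relevant curvature measure has a density in
$L^p$, for an explicit $p\in(2,3]$. This exponent is best possible. For the mean width the
limit is determined for every convex body. A strong law of large numbers holds under the same
hypothesis. The proofs rest on a martingale identity for the variance and on a Hilbert type
inequality for Macbeath regions.
\end{abstract}

\section{Notation}

The dimension $d\geq2$ is fixed. We write $o$ for the origin, $S^{d-1}$ for the unit sphere,
$\lambda_s$ for $s$-dimensional volume, $\Ha^s$ for Hausdorff measure, and $\kappa_j$ for the
volume of the $j$-dimensional unit ball. The convex hull of a set $T$ is $[T]$. For a convex
body $K$, the intrinsic volumes are $V_s(K)$, the support function is $h_K$, and the polar
body is $K^*$. A {\em cap} is the intersection of $K$ with a closed half-space. The
Grassmannian $G(d,s)$ carries the invariant probability measure $\nu_s$, and $T|A$ is the
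orthogonal projection of $T$ to $A\in G(d,s)$. Standard facts of convex geometry are used as
in \cite{Sch14}.

By Aleksandrov's theorem, almost every $y\in\partial K$ is {\em normal}, meaning that
$\partial K$ has a second order expansion at $y$. At such a point, $\theta_y$ is the outer unit
normal and $k_1,\ldots,k_{d-1}$ are the principal curvatures. The letters $I,J$ stand for
subsets of $\{1,\ldots,d-1\}$, and
$$k_I=\prod_{i\in I}k_i,\qquad \sigma_j=\binom{d-1}{j}^{-1}\sum_{|I|=j}k_I .$$
Integrals and $L^p$ norms on $\partial K$ refer to $\Ha^{d-1}$. We say that $\partial K$ is
$C^k_+$ if it is $C^k$ and $\sigma_{d-1}>0$ everywhere.

The {\em curvature measures} of $K$ are $C_0(K,\cdot),\ldots,C_{d-1}(K,\cdot)$, see
\cite[Chapter 4]{Sch14}. They are locally determined and weakly continuous in $K$, and the
total mass of $C_s(K,\cdot)$ is a constant multiple of $V_s(K)$. The last of them is surface
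area, while $C_0(K,\beta)$ is the spherical measure of the set of outer normals at the points
of $\beta$. The absolutely continuous part of $C_{s-1}(K,\cdot)$ has density $\sigma_{d-s}$,
see \cite{Hug98}.

We write $f\ll g$ if $f$ is at most a constant times $g$, and $f\approx g$ if $f\ll g\ll f$.
Unless we say otherwise, these constants depend only on $K$. The same applies to the constant
$c>0$, whose value may change from line to line. Finally,
$$\tau=\tau_n=n^{-\frac2{d+1}} .$$

\section{History and results}

Let $x_1,x_2,\ldots$ be independent uniform points in a convex body $K\subset\R^d$, and let
$K_n=[x_1,\ldots,x_n]$. For $1\leq s\leq d$ the mean of $V_s(K_n)$ satisfies
\begin{equation}\label{mean}
\lim_{n\to\infty}n^{\frac2{d+1}}\big(V_s(K)-\E V_s(K_n)\big)
=c_{d,s}\,\lambda_d(K)^{\frac2{d+1}}\int_{\partial K}\sigma_{d-1}^{\frac1{d+1}}\sigma_{d-s}\,dy .
\end{equation}
This was proved by B\'ar\'any \cite{Bar92} for $C^3_+$ boundaries, by Reitzner \cite{Rei04} for
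$C^2_+$ boundaries, and by B\"or\"oczky, Hoffmann and Hug \cite{BHH08} for bodies in which a
ball rolls freely. For $s=d$ it holds for all convex bodies, by a theorem of Sch\"utt
\cite{Schu94}.

Less is known about the variance. B\'ar\'any, Fodor and V\'{\i}gh \cite{BFV10} proved that
\begin{equation}\label{order}
\var V_s(K_n)\approx n^{-\frac{d+3}{d+1}}\qquad(1\leq s\leq d,\ n\to\infty)
\end{equation}
if $\partial K$ is $C^2_+$. The case $s=d$ is due to Reitzner \cite{Rei03,Rei05}, and the case
$s=1$ was obtained in \cite{BFRV09} for bodies with a rolling ball. The estimate
(\ref{order}) is an ingredient of the central limit theorems in \cite{TTW18,LSY19}. Variance
bounds in related models can be found in \cite{FG25}.

Limits of variances have been obtained in special situations. Br\"aker and Hsing \cite{BH98}
studied area and perimeter in the plane. Calka, Schreiber and Yukich \cite{CSY13} treated all
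intrinsic volumes of the Poisson polytope in a ball. Calka and Yukich \cite{CY14} treated the
volume and the face numbers for $C^3_+$ boundaries. Their reduction to the ball uses affine
invariance, which $V_s$ lacks when $s<d$. For $d\geq3$ and $s<d$ we know of no earlier limit
formula for a smooth body other than the ball.

We find the limit for every $s$, under a hypothesis much weaker than that of (\ref{order}). Put
$$p_s=2+\min\left\{\frac2d,\ \frac{d-1}{(d+1)(d-s)}\right\}\quad(1\leq s<d),\qquad p_d=2+\frac2d .$$
Call $K$ {\em $s$-regular} if $C_{s-1}(K,\cdot)$ has a density in $L^{p_s}(\partial K)$. Every
convex body is $d$-regular. If a ball of radius $a$ rolls freely in $K$, then the local Steiner
formula gives $C_{s-1}(K,\cdot)\leq a^{s-d}C_{d-1}(K,\cdot)$, so $K$ is $s$-regular for all
$s$. This covers all $C^2$ boundaries. In general the curvatures of an $s$-regular body may
vanish, and they may be unbounded.

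In (\ref{cIJ}) below we define constants $c_{IJ}$ by means of a Poisson process in a
paraboloid. They depend only on $d,|I|,|J|$ and $|I\cap J|$. Set
$$W_{r,s}(K)=\lambda_d(K)^{\frac{d+3}{d+1}}\int_{\partial K}\sigma_{d-1}^{\frac1{d+1}}
\sum_{|I|=d-r}\ \sum_{|J|=d-s}c_{IJ}\,k_Ik_J\,dy\ \in[0,\infty].$$

\begin{theorem}\label{main}
The constants $c_{IJ}$ are positive and finite, and they form a positive definite matrix.
Let $K\subset\R^d$ be a convex body and let $1\leq r,s\leq d$.
\begin{itemize}
\item[(i)] We always have
$\displaystyle\liminf_{n\to\infty}n^{\frac{d+3}{d+1}}\var V_s(K_n)\geq W_{s,s}(K)$.
\item[(ii)] If $K$ is $r$-regular and $s$-regular, then
$$\lim_{n\to\infty}n^{\frac{d+3}{d+1}}\,\cov\big(V_r(K_n),V_s(K_n)\big)=W_{r,s}(K)<\infty .$$
\end{itemize}
\end{theorem}

In particular, an $s$-regular body satisfies (\ref{order}) exactly when $\sigma_{d-1}>0$ on a
set of positive measure. If $K$ has a rolling ball, then the normalized covariance matrix of
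$(V_1(K_n),\ldots,V_d(K_n))$ has a positive definite limit.

The polynomial in $W_{s,s}$ lies between two positive multiples of $\sigma_{d-s}^2$. In view of
(\ref{mean}) one might expect it to be a multiple of $\sigma_{d-s}^2$, but for $1<s<d$ positive
definiteness rules this out. For the surface area in dimension $d\geq3$, for example, it is
$$c'(k_1+\cdots+k_{d-1})^2+c''(k_1^2+\cdots+k_{d-1}^2)\qquad\text{with }c',c''>0 .$$

For the mean width we can dispense with all assumptions. Here $1$-regularity turns out to be
necessary as well as sufficient for a finite limit.

\begin{theorem}\label{width}
There is $c_d>0$ such that, for every convex body $K\subset\R^d$,
$$\lim_{n\to\infty}n^{\frac{d+3}{d+1}}\var V_1(K_n)
=c_d\,\lambda_d(K)^{\frac{d+3}{d+1}}\int_{\partial K}\sigma_{d-1}^{\frac{2d+3}{d+1}}\,dy\in(0,\infty]$$
if $C_0(K,\cdot)$ is absolutely continuous. Otherwise the limit is $\infty$.
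\end{theorem}

Thus for $s=1$ and $s=d$ the normalized variance has a limit in $[0,\infty]$ for every convex
body. For all other $s$ this is false, and it fails as soon as the exponent $p_s$ is lowered.

\begin{theorem}\label{sharp}
Let $1<s<d$ and $1<q<p_s$. There is a convex body $K\subset\R^d$ such that $C_{s-1}(K,\cdot)$
has a density in $L^q(\partial K)$ and
$$W_{s,s}(K)\leq\liminf_{n\to\infty}n^{\frac{d+3}{d+1}}\var V_s(K_n)
<\limsup_{n\to\infty}n^{\frac{d+3}{d+1}}\var V_s(K_n)=\infty .$$
\end{theorem}

Our estimates also extend (\ref{mean}) and the strong law of large numbers of \cite{BFV10}.

\begin{theorem}\label{strong}
If $K$ is $s$-regular, then (\ref{mean}) holds, and $n^{\frac2{d+1}}(V_s(K)-V_s(K_n))$
converges to the right hand side of (\ref{mean}) with probability $1$.
\end{theorem}

\section{Tools}

By homogeneity we assume, except in Section~\ref{secsharp}, that $\lambda_d(K)=1$ and
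$o\in\inte K$. We write $x\in K\setminus\{o\}$ as $x=(1-\delta)y$ with $y\in\partial K$, and
call $\delta=\delta(x)$ the {\em depth} of $x$. Then
\begin{equation}\label{polar}
dx=(1-\delta)^{d-1}\langle y,\theta_y\rangle\,d\delta\,dy,\qquad\langle y,\theta_y\rangle\approx1 .
\end{equation}
Let $M_x=(K-x)\cap(x-K)$, so that $x+M_x$ is the Macbeath region of $x$, and let
$u(x)=\lambda_d(M_x)$. The use of these regions for random polytopes goes back to B\'ar\'any and
Larman \cite{BL88}. The function $u$ is continuous on $K$ and positive on $\inte K$. Since
$M_{(x+z)/2}\supset\frac12M_z$ and $M_x$ is symmetric,
\begin{equation}\label{ufacts}
u\Big(\frac{x+z}2\Big)\geq2^{-d}u(z),\qquad u(x)\leq2\lambda_d(C)\ \text{ for every cap }C\ni x .
\end{equation}
By John's theorem, $x+M_x$ contains an ellipsoid with centre $x$ and volume $\gg u(x)$. If each
of its $2^d$ orthants contains a random point, then $x$ is in the random polytope. Hence
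\begin{equation}\label{miss}
\Prob(x\notin K_{n-1})\ll e^{-cnu(x)} .
\end{equation}

The first lemma is a version of the familiar comparison between caps and Macbeath regions. It
records how large the set of suitable caps is.

\begin{lemma}\label{caps}
For $x\in\inte K$ there is a convex body $Y_x\subset(K-x)^*\subset M_x^*$ with
$\lambda_d(Y_x)\approx\lambda_d(M_x^*)\approx1/u(x)$ and with the following property. Every
$v\in Y_x$ satisfies $\|v\|\ll1/\delta(x)$, and the cap
$C(x,v)=\{z\in K:\langle z-x,v\rangle\geq-1\}$ satisfies
$$x+M_x\subset C(x,v)\subset x+4(d+1)M_x .$$
\end{lemma}

\begin{proof}
Let $P=(K-x)^*$ have centroid $v_0$. Since $v_0-P\subset d(P-v_0)$, we have
$M_x^*=[P\cup-P]\subset P-P\subset(d+1)(P-v_0)$. Take $Y_x=v_0+M_x^*/(2d+2)$. John's theorem
gives the volume estimate, and $M_x\supset\delta(x)M_o$ gives the bound on $\|v\|$. The first
inclusion holds because $v\in M_x^*$. For the second, note that $v+M_x^*/(2d+2)\subset P$, so
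$\langle z-x,v\rangle+h_{M_x^*}(z-x)/(2d+2)\leq1$ for $z\in K$. If $z\in C(x,v)$, this gives
$h_{M_x^*}(z-x)\leq4(d+1)$.
\end{proof}

The operator in the next lemma is the analogue of the Hilbert matrix studied by Bampouras and
Perfekt in connection with Paley--Wiener spaces, see \cite{BP26} and \cite[Section 3]{Bam26}.
We claim no novelty for the lemma, and we include a proof for completeness.

\begin{lemma}\label{hilbert}
The operator $\displaystyle\mathcal Tf(x)=\int_K\frac{f(z)}{u((x+z)/2)}\,dz$ is bounded on $L^2(K)$.
\end{lemma}

\begin{proof}
Let $N=d+1$, let $\Gamma\subset\R^N$ be the cone generated by $K\times\{1\}$, and let
$\Gamma'=\{Y:\langle X,Y\rangle\geq0\text{ for all }X\in\Gamma\}$. Take bounded, compactly
supported functions $F$ on $\Gamma$ and $G$ on $\Gamma'$. The function
$$\Psi(\zeta)=\zeta^{N/2}\int_\Gamma\int_{\Gamma'}F(X)G(Y)e^{-\zeta\langle X,Y\rangle}\,dY\,dX$$
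is holomorphic in the right half-plane, continuous on its closure, and of polynomial growth. On
the imaginary axis $|\Psi|\leq(2\pi)^{N/2}\|F\|_2\|G\|_2$ by Plancherel's theorem. By the
Phragm\'en--Lindel\"of principle the same bound holds at $\zeta=1$. So the Laplace transform is
bounded from $L^2(\Gamma)$ to $L^2(\Gamma')$. With
$\Phi(X)=\int_{\Gamma'}e^{-\langle X,Y\rangle}dY$, it follows that
$$\int_\Gamma\int_\Gamma F_1(X_1)F_2(X_2)\Phi(X_1+X_2)\,dX_1\,dX_2\leq(2\pi)^N\|F_1\|_2\|F_2\|_2$$
for $F_1,F_2\geq0$. Given $f_1,f_2\geq0$ on $K$, put $F_i(\alpha x,\alpha)=f_i(x)$ for
$1\leq\alpha\leq2$, and $F_i=0$ elsewhere. If $1\leq\alpha_1,\alpha_2\leq2$ and $w=(x+z)/2$, then
$$\Phi\big(\alpha_1(x,1)+\alpha_2(z,1)\big)\geq\Phi\big(4(w,1)\big)
=4^{-N}d!\,\lambda_d\big((K-w)^*\big)\gg1/u(w)$$
by Lemma~\ref{caps}. Thus $\int_Kf_1\,\mathcal Tf_2\ll\|f_1\|_2\|f_2\|_2$.
\end{proof}

For a compact convex set $P\subset K$ and $x\in K$, let $D_s(x,P)=V_s([P,x])-V_s(P)$. We control
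this increment by the measure
$$\mu(B)=\int_0^1C_{s-1}\big(K,\{y\in\partial K:\alpha y\in B\}\big)\,d\alpha,\qquad B\subset K .$$
We use Kubota's formula, by which $V_s(P)$ is a constant multiple of
$\int\lambda_s(P|A)\,\nu_s(dA)$. We also use the projection formula for curvature measures
\cite[Section 4.4]{Sch14}: for open $\beta\subset\partial K$,
\begin{equation}\label{proj}
\int_{G(d,s)}\Ha^{s-1}\big((\beta|A)\cap\partial(K|A)\big)\,\nu_s(dA)=c(d,s)\,C_{s-1}(K,\beta),
\end{equation}
where the boundary of $K|A$ is taken in $A$.

\begin{lemma}\label{flats}
If $B$ is relatively open in $K$, then
$$\int_{G(d,s)}\lambda_s\big(\{a\in K|A:\ (a+A^\perp)\cap K\subset B\}\big)\,\nu_s(dA)\ll\mu(B).$$
In particular, $D_s(x,P)\ll\mu(\{z\in K:(x+z)/2\notin P\})$.
\end{lemma}

\begin{proof}
Every $a\in K|A$ has the form $a=\alpha b$, where $0\leq\alpha\leq1$ and
$b=y|A\in\partial(K|A)$ for some $y\in\partial K$. In these coordinates
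$da\ll d\alpha\,\Ha^{s-1}(db)$. If $(a+A^\perp)\cap K\subset B$, then $\alpha y\in B$. Apply
(\ref{proj}) to $\beta=\{y:\alpha y\in B\}$ and integrate over $\alpha$ to get the first claim.

If $a$ lies in $[P,x]|A$ but not in $P|A$, then the segment from $x|A$ to $a$ misses $P|A$. Hence
$(x+z)/2\notin P$ whenever $z|A=a$. Kubota's formula now gives the second claim.
\end{proof}

Our last tool replaces the Efron--Stein inequality used in \cite{Rei03,BFV10}. It is the Doob
martingale decomposition, written in terms of two overlapping samples. The same representation
is used by Abrosimov and Ogarko \cite[Section 5]{AO26} for ideal hyperbolic polytopes, and
\cite[Chapter 20]{LP18} contains its Poisson counterpart. Let $x_1',x_2',\ldots$ be an
independent copy of the sample. For $0\leq t<1$ and $i=\lfloor tn\rfloor$ put
\begin{gather*}
g_s(x)=nD_s(x,K_{n-1}),\\
g_s^t(x)=nD_s\big(x,[x_1,\ldots,x_i,x'_{i+1},\ldots,x'_{n-1}]\big),\\
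S_{r,s}(n)=\frac1\tau\int_0^1\int_K\E\big(g_r(x)g_s^t(x)\big)\,dx\,dt .
\end{gather*}

\begin{lemma}\label{doob}
For every convex body of unit volume, as $n\to\infty$,
$$n^{\frac{d+3}{d+1}}\cov\big(V_r(K_n),V_s(K_n)\big)=S_{r,s}(n)+o\big(1+S_{r,r}(n)+S_{s,s}(n)\big).$$
Moreover, $S_{s,s}(n)\geq\tau^{-1}\int_K(\E g_s(x))^2dx$.
\end{lemma}

\begin{proof}
Let $G_{s,i}(x)=\E(D_s(x,K_{n-1})\,|\,x_1,\ldots,x_i)$. The $(i+1)$st difference of the Doob
martingale of $V_s(K_n)$ is $G_{s,i}(x_{i+1})-\int_KG_{s,i}$. So the covariance equals
$$\sum_{i=0}^{n-1}\E\left(\int_KG_{r,i}G_{s,i}-\int_KG_{r,i}\int_KG_{s,i}\right).$$
By conditional independence, $\E(g_rg_s^t)=n^2\E(G_{r,i}G_{s,i})$ for $i=\lfloor tn\rfloor$.
Hence the first terms add up to $\tau S_{r,s}(n)/n$, and Jensen's inequality gives the last
assertion. The volume $\varepsilon_n$ of $\{u\leq n^{-1/2}\}$ tends to $0$. By the
Cauchy--Schwarz inequality on this set, and (\ref{miss}) on its complement,
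$$\E\Big(\int_KG_{s,i}\Big)^2\leq2\varepsilon_n\,\E\int_KG_{s,i}^2+O(e^{-c\sqrt n}).$$
The same holds with $r$ in place of $s$, and this bounds the second terms.
\end{proof}

\section{Proof of the lower bound in Theorem~\ref{main}}\label{seclower}

We find the limit law of $g_s(x)$ near a boundary point and then apply Fatou's lemma. As in
\cite{CSY13,CY14}, the sample is rescaled so that the boundary becomes parabolic. The rescaling
does not preserve $V_s$, so we first split the increment of $V_s$ into parts that transform
simply. Points of $\R^d$ are written as $(\xi,\zeta)\in\R^{d-1}\times\R$.

Let $\varphi$ be a convex function on an open ball $U\subset\R^{d-1}$. Define the measure
$H_I(\varphi)$ by taking the Monge--Amp\`ere measure of $\varphi$ in the variables $\xi_i$,
$i\in I$, and integrating over the other variables. For smooth $\varphi$ its density is the
principal minor of $D^2\varphi$ with index set $I$, and $H_\emptyset(\varphi)$ is Lebesgue
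measure. If $\psi\leq\varphi$ is convex and $\varphi-\psi$ has compact support in $U$, put
$$T_I(\varphi,\psi)=\frac1{\kappa_{|I|}}\int_0^1\int_U(\varphi-\psi)\,
dH_I\big((1-\alpha)\varphi+\alpha\psi\big)\,d\alpha .$$
We apply two standard properties of Monge--Amp\`ere measures \cite[Chapter 1]{Gut16} on each
slice. By weak continuity and bounded convergence, $T_I$ is continuous under locally uniform
convergence, as long as the supports of $\varphi-\psi$ stay in a compact subset of $U$. By the
comparison principle, $T_I(\varphi,\psi)>0$ unless $\varphi=\psi$.

\begin{lemma}\label{variation}
Let $P\subset P'$ be convex bodies whose projections to $\R^{d-1}$ contain $U$. Suppose that
their lower boundaries over $U$ are the graphs of $L$-Lipschitz functions $\varphi$ and $\psi$
as above, and that $P'\setminus P=\{(\xi,\zeta):\xi\in U,\ \psi(\xi)\leq\zeta<\varphi(\xi)\}$.
Then
$$(1+L^2)^{-2d}\sum_{|I|=d-s}T_I(\varphi,\psi)\leq V_s(P')-V_s(P)\leq\sum_{|I|=d-s}T_I(\varphi,\psi).$$
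\end{lemma}

\begin{proof}
The case $s=d$ is clear, so let $j=d-s\geq1$. Curvature measures are locally determined.
Therefore we may replace $P$ and $P'$ by the epigraphs of $\varphi$ and $\psi$ over a slightly
smaller closed ball, cut off at a common large height. By mollification and continuity we may
then assume that $\varphi$ and $\psi$ are smooth.

Let $P_\alpha$ be the body that corresponds to $\varphi_\alpha=(1-\alpha)\varphi+\alpha\psi$, and
let $e_j$ be the $j$th elementary symmetric function of its principal curvatures. The graph
contributes $(j\kappa_j)^{-1}\int e_{j-1}\,d\Ha^{d-1}$ to $V_s(P_\alpha)$. Under a compactly
supported variation with outer normal velocity $v$, the derivative of $\int e_{j-1}$ is
$j\int e_jv$, see \cite{Reil73}. Here $v\,d\Ha^{d-1}=(\varphi-\psi)\,d\xi$, so
$$\frac d{d\alpha}V_s(P_\alpha)=\frac1{\kappa_j}\int(\varphi-\psi)\,e_j\,d\xi .$$
By the min-max principle, each principal curvature lies between $(1+L^2)^{-3/2}$ and $1$ times
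the corresponding eigenvalue of $D^2\varphi_\alpha$. The $j$th elementary symmetric function of
these eigenvalues is the sum of the principal minors of order $j$. Integration over $\alpha$
finishes the proof.
\end{proof}

Let $\eta$ be a Poisson process of intensity $1$ in $\Pi=\{\zeta\geq\|\xi\|^2/2\}$. Almost surely,
\begin{equation}\label{inner}
\{(\xi,\zeta):\zeta\geq\max(\|\xi\|^2,H)\}\subset\inte[\eta]\qquad\text{for all large }H .
\end{equation}
Indeed, a point of this set has distance $\gg\sqrt\zeta$ from $\partial\Pi$. On the other hand,
consider the balls in $\Pi$ with centre $z\in\mathbb Z^d$ and radius $\|z\|^{1/4}$. By the
Borel--Cantelli lemma, all but finitely many of them meet $\eta$.

For $a>0$, the closures of $[\eta]$ and $[\eta,(o,a)]$ are therefore the epigraphs of finite
convex functions $\varphi$ and $\psi$. Take $H>a$ in (\ref{inner}). The midpoint of $(o,a)$ and
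any point of $\Pi\cap\{\zeta=2H\}$ lies in $\inte[\eta]$. Looking at segments from $(o,a)$ to
points of $[\eta]$, we deduce that
\begin{equation}\label{local}
[\eta,(o,a)]\setminus[\eta]\subset\Pi\cap\{\zeta<2H\}.
\end{equation}
So $\varphi-\psi$ has compact support, and we can define $Z_I(a,\eta)=T_I(\varphi,\psi)$.

Give the points of $\eta$ independent uniform marks in $[0,1]$, and let $\eta_t$ consist of the
points with mark at most $t$. Let $\eta^t$ be the union of $\eta_t$ and an independent Poisson
process of intensity $1-t$ in $\Pi$. The constants of Theorem~\ref{main} are
\begin{equation}\label{cIJ}
c_{IJ}=\int_0^1\int_0^\infty\E\big(Z_I(a,\eta)Z_J(a,\eta^t)\big)\,da\,dt .
\end{equation}
They are symmetric in $I$ and $J$, and invariant under permutations of the coordinates. They are
positive, because with positive probability neither process meets $\{\zeta\leq2a\}$.

\begin{lemma}\label{limit}
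Let $y$ be a normal point with $\sigma_{d-1}(y)>0$, and let $h>0$ and $0<t<1$. Put
$x=(1-h\tau)y$ and $a=h\langle y,\theta_y\rangle\sigma_{d-1}(y)^{-1/(d+1)}$. Then, in distribution,
$$\big(g_r(x),g_s^t(x)\big)\longrightarrow
\Big(\sum_{|I|=d-r}k_IZ_I(a,\eta),\ \sum_{|J|=d-s}k_JZ_J(a,\eta^t)\Big).$$
\end{lemma}

\begin{proof}
Use coordinates centred at $y$, with axes along the principal directions and $-\theta_y$. Let
$\varepsilon=\sigma_{d-1}(y)^{1/(d+1)}\tau$. The map
$$(\xi,\zeta)\mapsto\big(\sqrt{k_1/\varepsilon}\,\xi_1,\ldots,\sqrt{k_{d-1}/\varepsilon}\,\xi_{d-1},\ \zeta/\varepsilon\big)$$
has determinant $n$. It takes $x$ to a point $z_n\to(o,a)$. It takes $K$ to a body $\Pi_n$ whose
lower boundary converges locally uniformly to that of $\Pi$, while the rest of its boundary
leaves every bounded set. By convexity, for each $R$ the sets
$\Pi_n\cap\{\zeta\leq R(1+\|\xi\|)\}$ are uniformly bounded for large $n$.

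On bounded sets, the images of the two samples converge jointly in total variation to
$(\eta,\eta^t)$. So every subsequence has a further subsequence along which they can be coupled
with $(\eta,\eta^t)$ in such a way that, almost surely, they eventually coincide with it on each
bounded set. It suffices to prove almost sure convergence under this coupling. We do this for
the first component, as the second is treated in the same way.

Let $P_n$ be the image of $K_{n-1}$, and let $\varphi_n,\psi_n\geq0$ describe the lower
boundaries of $P_n$ and $[P_n,z_n]$. Each compact subset of $\inte[\eta]$ eventually lies in
$P_n$. Hence $\limsup\varphi_n\leq\varphi$ and $\limsup\psi_n\leq\psi$, and on each ball these
functions are eventually uniformly Lipschitz. Their supporting hyperplanes over the ball
therefore meet $\Pi_n$ within a fixed bounded set, where the sample coincides with $\eta$. So the
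two graphs over the ball lie in $[\eta]$ and $[\eta,z_n]$, respectively. It follows that
$\varphi_n\to\varphi$ and $\psi_n\to\psi$ locally uniformly.

For large $n$, the midpoints of $z_n$ and the points of $\Pi_n\cap\{\zeta=2H\}$ lie in a fixed
compact subset of $\inte[\eta]$, and so in $P_n$. As in (\ref{local}), the set
$[P_n,z_n]\setminus P_n$ lies in $\Pi_n\cap\{\zeta<2H\}$. Its projection thus stays in a compact
subset of a fixed ball $U$. Eventually $P_n\supset U\times\{H'\}$ for some fixed $H'>2H$, so
$[P_n,z_n]\setminus P_n$ is exactly the region between the two graphs over $U$. Also
$T_I(\varphi_n,\psi_n)\to Z_I(a,\eta)$.

Undoing the rescaling multiplies $T_I$ by $k_I/n$, and makes the Lipschitz constants
$O(\sqrt\varepsilon)$. Lemma~\ref{variation} now gives
$g_r(x)=(1+o(1))\sum_{|I|=d-r}k_IT_I(\varphi_n,\psi_n)$.
\end{proof}

By (\ref{polar}), with $x=(1-h\tau)y$,
\begin{equation}\label{Sint}
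S_{r,s}(n)=\int_{\partial K}\int_0^1\int_0^{1/\tau}\E\big(g_r(x)g_s^t(x)\big)
(1-h\tau)^{d-1}\langle y,\theta_y\rangle\,dh\,dt\,dy .
\end{equation}
In Lemma~\ref{limit} we have $\langle y,\theta_y\rangle\,dh=\sigma_{d-1}(y)^{1/(d+1)}da$. All
quantities are nonnegative, so Fatou's lemma yields $\liminf S_{s,s}(n)\geq W_{s,s}(K)$. By
Lemma~\ref{doob}, this proves part (i).

\section{Proof of the upper bound in Theorem~\ref{main}}

We show that for regular bodies nothing is lost in passing to the limit in (\ref{Sint}). Let $K$
be $s$-regular, put $j=d-s$ and $p=p_s$, and let $\rho\in L^p(\partial K)$ be the density of
$C_{s-1}(K,\cdot)$. On $K\setminus\frac12K$ the measure $\mu$ has a density $\tilde\rho$ with
$\tilde\rho((1-\delta)y)\approx\rho(y)$. We set $\tilde\rho=0$ on $\frac12K$. The exponent
conjugate to $p/2$ is
$$b=\max\left\{d+1,\ 1+\frac{2j(d+1)}{d-1}\right\}.$$
We begin by estimating the radial thickness of the set $\{u\leq t\}$, namely
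$$w_t(y)=\lambda_1\big(\{\delta\in[0,1/2]:u((1-\delta)y)\leq t\}\big),\qquad y\in\partial K .$$

\begin{lemma}\label{thick}
For all $t>0$ we have $\|w_t\|_b\ll t^{2/(d+1)}$.
\end{lemma}

\begin{proof}
By (\ref{polar}),
\begin{equation}\label{moment}
\|w_t\|_b^b\ll\int_{\{u\leq t\}}\delta(x)^{b-1}dx .
\end{equation}
Let $c_0=3(4d+4)^d$, and let $x\in\inte K$ satisfy $u(x)\leq t$.

Suppose first that $b=d+1$. By Lemma~\ref{caps}, the directions $\theta$ of the nonzero vectors in
$Y_x$ have spherical measure $\gg\delta(x)^d/t$. For each of them the cap
$\{z\in K:\langle z-x,\theta\rangle\geq0\}$ has volume at most $c_0t$. For fixed $\theta$, the
points $x$ with the latter property fill a volume of at most $c_0t$. By Fubini's theorem,
$\int_{\{u\leq t\}}\delta^d\ll t^2$, as required.

Now let $b=1+2j(d+1)/(d-1)>d+1$. Put $F(A)=\lambda_s(M_x^*\cap A)$ and
$\mathcal A=\{A\in G(d,s):A\cap Y_x\neq\emptyset\}$. Polar coordinates and Lemma~\ref{caps} give
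$$\int_{\mathcal A}F\,d\nu_s\geq\int_{G(d,s)}\lambda_s(Y_x\cap A)\,\nu_s(dA)
\approx\int_{Y_x}\|v\|^{-j}dv\gg\frac{\delta(x)^j}{u(x)} .$$
The inequality of Busemann--Straus and Grinberg \cite{Gri91} states that
$\int\lambda_s(L\cap A)^d\nu_s(dA)\leq\kappa_s^d\kappa_d^{-s}\lambda_d(L)^s$ for every convex
body $L$. Thus $\int F^d\,d\nu_s\ll u(x)^{-s}$. The bodies $M_x|A$ and $M_x^*\cap A$ are polar
in $A$, so $\lambda_s(M_x|A)\gg1/F(A)$. By H\"older's inequality,
\begin{align}
\int_{\mathcal A}\lambda_s(M_x|A)\,\nu_s(dA)
&\gg\Big(\int_{\mathcal A}F\,d\nu_s\Big)^{\frac{d+1}{d-1}}
\Big(\int_{\mathcal A}F^d\,d\nu_s\Big)^{-\frac2{d-1}}\notag\\
&\gg u(x)\left(\frac{\delta(x)}{u(x)^{2/(d+1)}}\right)^{\frac{b-1}2}.\label{shadow}
\end{align}

Let $B=\{z\in K:u(z)<c_0u(x),\ u((x+z)/2)<c_0u(x)\}$. By (\ref{ufacts}), $B$ contains $C(x,v)$
for all $v\in Y_x$. If $v\in A\cap Y_x$ and $a\in(x+M_x)|A$, then
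$(a+A^\perp)\cap K\subset C(x,v)\subset B$. By Lemma~\ref{flats}, the left hand side of
(\ref{shadow}) is therefore $\ll\mu(B)$. If $t$ is below a suitable constant $t_0$, then $B$
misses $\frac12K$, and we obtain
$$\mathcal T\big(\tilde\rho\,\I(u\leq c_0t)\big)(x)\geq\frac{\mu(B)}{c_0u(x)}
\gg\left(\frac{\delta(x)}{t^{2/(d+1)}}\right)^{\frac{b-1}2}.$$
Square this and integrate over $\{u\leq t\}$. By (\ref{moment}), Lemma~\ref{hilbert} and
H\"older's inequality,
$$t^{-\frac{2(b-1)}{d+1}}\|w_t\|_b^b\ll\int_{\partial K}\rho^2w_{c_0t}\,dy\leq\|\rho\|_p^2\,\|w_{c_0t}\|_b .$$
So the function $m(t)=t^{-2/(d+1)}\|w_t\|_b$ satisfies $m(t)^b\leq C\,m(c_0t)$ for $t<t_0$, with
some constant $C$. It is bounded for $t\geq t_0$, say by $m_0$, and we may take
$m_0^{b-1}\geq C$. Induction over the intervals $[c_0^{-k}t_0,\infty)$ shows that $m\leq m_0$
everywhere.
\end{proof}

For a random function $g$ on $K$, let $\|g\|_{(n)}^2=\tau^{-1}\int_K\E g(x)^2dx$. For $L>0$ define
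the truncation $g_{s,L}(x)=\min\{g_s(x),L\}\,\I(\delta(x)\leq L\tau)$.

\begin{lemma}\label{trunc}
We have $\displaystyle\lim_{L\to\infty}\limsup_{n\to\infty}\|g_s-g_{s,L}\|_{(n)}=0$.
\end{lemma}

\begin{proof}
Let $E$ be the set of normal points with $\sigma_{d-1}>0$. For $R\geq1$, let $E_R$ consist of the
$y\in E$ such that $\rho(y)\leq R$ and $y$ lies on the boundaries of two balls, one of radius
$1/R$ contained in $K$ and one of radius $R$ containing $K$. These sets increase to $E$ up to a
null set. Let $\mu_1$ be the restriction of $\mu$ to $\{(1-\delta)y:y\in E_R,\ \delta<1/2\}$, and
let $\mu_2=\mu-\mu_1$. By Lemma~\ref{flats},
$$g_s\ll f_1+f_2,\qquad\text{where }f_i(x)=n\mu_i(\{z:(x+z)/2\notin K_{n-1}\}).$$
Minkowski's integral inequality and (\ref{miss}) give
\begin{equation}\label{mink}
\big(\E f_i(x)^4\big)^{1/4}\ll n\int_Ke^{-cnu((x+z)/2)}\mu_i(dz).
\end{equation}

We first estimate $f_1$, with constants that may depend on $R$. Let $x\in\inte K$ and
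$z=(1-\delta)y$ with $y\in E_R$. Suppose that $u((x+z)/2)\leq t$, where $t$ is small.
Lemma~\ref{caps}, applied at the midpoint, gives a cap $C$ of volume $\ll t$ that contains $x$ and
$z$. Since $o\notin C$, we also have $y\in C$. So $C$ is cut off by a half-space
$\langle\cdot,\theta\rangle\geq\langle y,\theta\rangle-e$ with $\theta\in S^{d-1}$ and $e\geq0$.
From the two balls at $y$ this half-space cuts caps of heights
$$e+(1-\langle\theta,\theta_y\rangle)/R\qquad\text{and}\qquad e+R(1-\langle\theta,\theta_y\rangle).$$
The first cap lies in $C$, so both heights are $\ll t^{2/(d+1)}$. The second cap contains $C$.
Hence
$$\delta(x)\ll t^{\frac2{d+1}},\qquad\delta(z)\ll t^{\frac2{d+1}},\qquad\|x-y\|\ll t^{\frac1{d+1}} .$$
It follows that $\mu_1(\{z:u((x+z)/2)\leq t\})\ll t$, and that this measure vanishes unless
$t\geq c\,\delta(x)^{(d+1)/2}$. Both statements are trivial when $t$ is bounded away from $0$.
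Integrating over the level sets in (\ref{mink}), we get
\begin{equation}\label{good}
\E f_1(x)^4\leq C_R\,e^{-c_R\delta(x)/\tau}
\end{equation}
with positive constants $C_R$ and $c_R$.

Next we estimate $f_2$, with constants independent of $R$. By (\ref{ufacts}), the part of
(\ref{mink}) with $z\in\frac12K$ is exponentially small in $n$, and
$$ne^{-cnu((x+z)/2)}\ll\frac{e^{-c'nu(z)}}{u((x+z)/2)}$$
with a constant $c'>0$. Lemma~\ref{hilbert} therefore yields
$$\|f_2\|_{(n)}^2\ll o(1)+\int_{\partial K\setminus E_R}\rho^2\omega_n\,dy,$$
where
\begin{equation}\label{omega}
\omega_n(y)=\frac1\tau\int_0^{1/2}e^{-cnu((1-\delta)y)}d\delta
=\frac1\tau\int_0^\infty e^{-a}\,w_{a/(cn)}(y)\,da .
\end{equation}
By Lemma~\ref{thick}, the functions $\omega_n$ are bounded in $L^b(\partial K)$.

Let $y\notin E$ be normal and let $\varepsilon>0$. For small $\delta$, the second order expansion
at $y$ shows that $M_{(1-\delta)y}$ contains a box with sides $c\delta$ and
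$c\sqrt{\delta/(k_i+\varepsilon)}$, $1\leq i\leq d-1$. Some $k_i$ vanishes, so
\begin{equation}\label{flat}
u((1-\delta)y)\,\delta^{-\frac{d+1}2}\to\infty\qquad\text{as }\delta\to0 .
\end{equation}
After the substitution $\delta=h\tau$, dominated convergence gives $\omega_n(y)\to0$. Hence
$\omega_n\to0$ weakly in $L^b(\partial K\setminus E)$. Since $\rho^2$ belongs to the dual space,
\begin{equation}\label{bad}
\limsup_{n\to\infty}\|f_2\|_{(n)}\ll\|\rho\,\I(E\setminus E_R)\|_p .
\end{equation}

Finally, with a constant $C$ independent of $R$,
$$0\leq g_s-g_{s,L}\leq Cf_2+(Cf_1-L)_++Cf_1\I(\delta>L\tau).$$
By (\ref{good}), the norms of the last two terms tend to $0$ as $L\to\infty$, uniformly in $n$.
The right hand side of (\ref{bad}) tends to $0$ as $R\to\infty$.
\end{proof}

Suppose now that $K$ is $r$-regular and $s$-regular, and truncate both factors in (\ref{Sint}) at
level $L$. The integrand is then bounded, and it vanishes for $h>L$. For $y\in E$ its limit is
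given by Lemma~\ref{limit}. For the other normal points the limit is $0$, by (\ref{miss}) and
(\ref{flat}). So the truncated integral converges as $n\to\infty$, and its limit increases to
$W_{r,s}(K)$ as $L\to\infty$.

By Lemma~\ref{trunc}, the norms $\|g_r\|_{(n)}$ and $\|g_s\|_{(n)}$ are bounded. Since $g_s^t$ has
the same law as $g_s$, the same lemma and the Cauchy--Schwarz inequality show that the upper
limit of the truncation error tends to $0$ as $L\to\infty$. Thus
$S_{r,s}(n)\to W_{r,s}(K)<\infty$, and Lemma~\ref{doob} gives part (ii). Taking a ball for $K$, we
see that all $c_{IJ}$ are finite.

It remains to prove that $(c_{IJ})$ is positive definite. For real numbers $b_I$ let
$Z=\sum b_IZ_I$. Then $Z(a,\eta)$ is integrable for almost every $a$, and
$$\sum_{I,J}c_{IJ}b_Ib_J=\int_0^1\int_0^\infty\E\big[\E(Z(a,\eta)\,|\,\eta_t)^2\big]\,da\,dt .$$
Assume that this is $0$. Martingale convergence as $t\to1$ shows that $Z(a,\eta)=0$ almost surely,
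for almost every $a$. By the Mecke formula \cite[Chapter 4]{LP18}, for almost every
$(a,z_1,\ldots,z_d)\in(0,\infty)\times\Pi^d$ we have $Z(a,\eta\cup\{z_1,\ldots,z_d\})=0$ almost
surely.

Let $[z_1,\ldots,z_d]$ project onto a simplex $\Delta\subset\R^{d-1}$ with $o\in\inte\Delta$, and
let it pass at height $e>0$ above $(o,a)$. With positive probability, $\eta$ lies strictly above
all $d+1$ facet hyperplanes of $[(o,a),z_1,\ldots,z_d]$. For the configuration
$\eta\cup\{z_1,\ldots,z_d\}$, the function $\varphi$ is then affine on $\Delta$, and
$\varphi-\psi$ is the tent function on $\Delta$ with value $e$ at $o$. So $Z_I$ takes a value
$m_I(\Delta,e)>0$ that depends only on $\Delta$ and $e$. Every pair $(\Delta,e)$ occurs when the
$z_i$ are high enough. Hence $\sum b_Im_I(\Delta,e)=0$ for almost every $(\Delta,e)$.

For a diagonal matrix $\Lambda$ with entries $\Lambda_i>0$ we have
$$m_I(\Lambda\Delta,e)=m_I(\Delta,e)\,\det\Lambda\,\prod_{i\in I}\Lambda_i^{-2}.$$
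By Fubini's theorem there is a pair $(\Delta,e)$ for which
$\sum_Ib_Im_I(\Delta,e)\prod_{i\in I}\Lambda_i^{-2}=0$ for almost all $\Lambda$. The monomials are
distinct, so all $b_I$ vanish. This completes the proof of Theorem~\ref{main}.

\section{Proof of Theorem~\ref{width}}

Let $c_d=c_{II}$ with $I=\{1,\ldots,d-1\}$. Then the right hand side in Theorem~\ref{width} is
$W_{1,1}(K)$, and $p_1=(2d+3)/(d+1)$. If $C_0(K,\cdot)$ is absolutely continuous, its density is
$\sigma_{d-1}$. The claim then follows from Theorem~\ref{main}(ii) if $\sigma_{d-1}\in L^{p_1}$,
and from Theorem~\ref{main}(i) otherwise.

Suppose that $C_0(K,\beta)>0$ for a compact set $\beta\subset\partial K$ with
$\Ha^{d-1}(\beta)=0$. The function $h_K$ is twice differentiable at almost every
$\theta\in S^{d-1}$. For such $\theta$, the body $K$ has a single point $y_\theta$ with outer
normal $\theta$, and it lies in a ball that has outer normal $\theta$ at $y_\theta$. So there is a
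set $\Theta\subset S^{d-1}$ of positive measure on which $y_\theta\in\beta$ and the radii of these
balls are bounded. Let $O$ be an open neighbourhood of $\beta$ in $\partial K$. The constants
below depend on $\Theta$ but not on $O$.

For $\theta\in\Theta$, let $C_\theta$ be the cap of volume $1/n$ in direction $\theta$, and let
$H_\theta$ be its height. The enclosing ball shows that $H_\theta\gg\tau$, and that the diameter
of $C_\theta$ tends to $0$ uniformly in $\theta$. Consider
$$Q_\theta=\Big(1-\frac{H_\theta}{4h_K(\theta)}\Big)\Big(y_\theta+\frac14(C_\theta-y_\theta)\Big).$$
This set has volume $\gg1/n$. Its points satisfy $\delta(x)\approx H_\theta$ and
$\langle x,\theta\rangle\geq h_K(\theta)-H_\theta/2$. For large $n$, all $Q_\theta$ lie in
$B_n=\{(1-\delta)y:y\in O,\ c\tau\leq\delta\leq1/2\}$.

The cap $C_\theta$ contains none of $x_1,\ldots,x_{n-1}$ with probability at least $1/e$. Since
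$V_1(P)$ is a constant multiple of $\int_{S^{d-1}}h_P(\theta)\,d\theta$, we get
$$\int_{B_n}\frac{\E g_1(x)}{\delta(x)}\,dx\gg
n\int_\Theta\int_{Q_\theta}\frac{H_\theta}{\delta(x)}\,dx\,d\theta\gg1 .$$
On the other hand, $\int_{B_n}\delta^{-2}\ll\Ha^{d-1}(O)/\tau$. The Cauchy--Schwarz inequality and
Lemma~\ref{doob} give $S_{1,1}(n)\gg1/\Ha^{d-1}(O)$ for large $n$. The measure of $O$ can be made
arbitrarily small, so $S_{1,1}(n)\to\infty$. Lemma~\ref{doob} finishes the proof.

\section{Proof of Theorem~\ref{sharp}}\label{secsharp}

We insert a small singularity that makes $W_{s,s}$ infinite, so that the normalized variance is
large for some $n$. We then smooth the singularity and add fine oscillations. They hardly change
the variance for this $n$, but they bring $W_{s,s}$ back down. Repeating this step gives the
example.

Write $v_n(K)=n^{(d+3)/(d+1)}\var V_s(K_n)$. For fixed $n$ this is continuous on convex bodies in
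the Hausdorff metric. Let $j=d-s$. Since $q<p_s$, there is a non-integer $\beta$ with
$$j<\beta<\min\Big\{d-1,\frac{2j(d+1)}d\Big\},\qquad q<2+\frac\beta{j(d+1)} .$$
Write $\beta=\ell+\vartheta$, where $\ell$ is an integer and $0<\vartheta<1$. Then
$j\leq\ell\leq d-2$. Define $\gamma$ by
\begin{equation}\label{gamma}
\gamma\Big(2j+\frac\beta{d+1}\Big)=\beta .
\end{equation}
We have $0<\gamma<1$, $2\gamma j<\beta$ and $q\gamma j<\beta$. For
$z=(\xi,\zeta)\in\R^\ell\times\R$ put
$$R=R(z)=\big(\|\xi\|^2+|\zeta|^{2/\vartheta}\big)^{1/2}.$$
On the unit ball, $R\leq\|z\|\leq2R^\vartheta$. The dilation
$(\xi,\zeta)\mapsto(\alpha\xi,\alpha^\vartheta\zeta)$ multiplies $R$ by $\alpha$ and volume by
$\alpha^\beta$. In particular, $R^{-a}$ is integrable near $o$ exactly when $a<\beta$.

Let $\F$ be the class of $C^2$ functions $f$ on $\R^{\ell+1}$ that have positive definite Hessian,
tend to $\infty$ at infinity, and satisfy $f(o)<1$. For $f\in\F$ the body
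$$K^f=\{(z,w)\in\R^{\ell+1}\times\R^{d-\ell-1}:f(z)+\|w\|^2\leq1\}$$
has $C^2_+$ boundary. Put $W(f)=W_{s,s}(K^f)$ and $N(f)=\int_{\partial K^f}\sigma_j^q$.

\begin{lemma}\label{step}
For $f\in\F$ and $\varepsilon>0$ there are $\tilde f\in\F$ and $n>1/\varepsilon$ such that
$K^{\tilde f}$ is within Hausdorff distance $\varepsilon$ of $K^f$, and
$$W(\tilde f)<W(f)+\varepsilon,\qquad N(\tilde f)<N(f)+\varepsilon,\qquad
v_n(K^{\tilde f})>1/\varepsilon .$$
\end{lemma}

\begin{proof}
Implied constants may depend on $f$ and $\beta$. They do not depend on the parameters chosen below
unless we say so. Let $U$ be a small open ball about $o$, and let $g$ be a convex function that is
$C^1$-close to $f$. The part of $\partial K^g$ over $U$ is parametrized by
$(z,\sqrt{1-g(z)}\,\omega)$ with $\omega\in S^{d-\ell-2}$. In these coordinates the first
fundamental form is comparable to the identity. Wherever $g$ is $C^2$, the second fundamental
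form is comparable to
$$\Big(D^2g+\frac{\nabla g\otimes\nabla g}{2(1-g)}\Big)\oplus{\rm Id}.$$
So if $\Lambda_1\geq\cdots\geq\Lambda_{\ell+1}$ are the eigenvalues of $D^2g$, then
\begin{equation}\label{compare}
\Lambda_j^j\ll\sigma_j\ll(1+\Lambda_1)^j,\qquad
\det D^2g\ll\sigma_{d-1}\ll\det(D^2g+{\rm Id}).
\end{equation}
Recall also that the integrand of $W_{s,s}$ is comparable to $\sigma_{d-1}^{1/(d+1)}\sigma_j^2$.

Put $\gamma'=\gamma/(d+1)$ and
$$\Phi(z)=R^{-q\gamma j}+R^{-\beta+\gamma'\vartheta}\big(1+R^{\gamma'}|\zeta|^{-2\gamma'}\big).$$
Under the dilations above, the three terms are homogeneous of degrees $-q\gamma j$,
$-\beta+\gamma'\vartheta$ and $-\beta+\gamma'(1-\vartheta)$. All three degrees exceed $-\beta$, and
$2\gamma'<1$, so $\Phi$ is integrable near $o$. Let $\varepsilon'>0$ be small in terms of $f$,
$\beta$ and $\varepsilon$, and fix $U$ with $\int_U\Phi<\varepsilon'$.

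{\em The singularity.} For $0\leq t\leq1$ and small $a>0$ consider the convex function
$$g_t=f+a\big((R^2+t^2)^{1-\gamma/2}+(\|z\|^2+t^2)^{1-\gamma/2}\big).$$
It belongs to $\F$ if $t>0$. As $a\to0$, it tends to $f$ locally in $C^1$, and locally in $C^2$
away from $o$, uniformly in $t$. Fix $a$ so small that, for all $t$, the body $K^{g_t}$ and its
volume differ from those of $K^f$ by less than $\varepsilon'$. We require the same of the
integrals defining $W$ and $N$, taken over the part of the boundary with $z\notin U$.

On $U\setminus\{o\}$, differentiation gives
\begin{equation}\label{hess}
\|D^2g_t\|\ll R^{-\gamma},\qquad\partial_\zeta^2g_t\ll\|z\|^{-\gamma}.
\end{equation}
For the second bound we used
$R^{-\gamma}|\zeta|^{2/\vartheta-2}\leq R^{2-\gamma-2\vartheta}\leq R^{-\gamma\vartheta}\ll\|z\|^{-\gamma}$.
For $t=0$ we also have
$$D^2_\xi g_0\geq caR^{-\gamma}\,{\rm Id},\qquad
D^2g_0\geq ca\|z\|^{-\gamma}\,{\rm Id}\geq\tfrac12caR^{-\gamma\vartheta}\,{\rm Id}.$$
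By the min-max principle and (\ref{compare}), the body $K^{g_0}$ has $\sigma_j\gg R^{-\gamma j}$
and $\sigma_{d-1}\gg R^{-\gamma\beta}$ over $U$, with constants depending on $a$. By (\ref{gamma}),
$\sigma_{d-1}^{1/(d+1)}\sigma_j^2\gg R^{-\beta}$ there, so $W_{s,s}(K^{g_0})=\infty$.
Theorem~\ref{main}(i) provides $n>1/\varepsilon$ with $v_n(K^{g_0})>1/\varepsilon$. Fix this $n$.
Then fix $t>0$ such that $g=g_t$ also satisfies $v_n(K^g)>1/\varepsilon$.

{\em The oscillations.} For $0\leq\chi<1$ consider the Poisson kernel
$$P_\chi(x)=\frac{1-\chi^2}{1-2\chi\cos x+\chi^2}=1+Q_\chi''(x),\qquad
Q_\chi(x)=-2\sum_{k\geq1}\frac{\chi^k\cos kx}{k^2}.$$
It has mean $1$ over a period, and $0<P_\chi\leq2/(1-\chi)$. Since
$P_\chi(x)\leq2(1-\chi)/\sin^2x$, the mean of $P_\chi^{1/(d+1)}$ is $\ll(1-\chi)^{1/(d+1)}$.

Let $A\subset U\setminus\{o\}$ be a compact annulus, to be fixed below. Choose a smooth function
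$\chi$ with values in $[0,1)$ and compact support in $U\setminus\{o\}$, such that
$$1-\chi\geq\tfrac12(R/\|z\|)^\gamma\ \text{ on }U\setminus\{o\},\qquad
1-\chi\leq(R/\|z\|)^\gamma\ \text{ on }A .$$
The Schur complement $S=\det D^2g/\det D^2_\xi g$ is continuous, and $0<S\leq\partial_\zeta^2g$.
Take a smooth function $\tilde S$ uniformly close to $S$ on $U$, take $m$ large, and put
$$\tilde f(z)=g(z)+m^{-2}\tilde S(z)\,Q_{\chi(z)}(m\zeta).$$
Then $\tilde f=g$ outside $U$, and $\tilde f\to g$ in $C^1$ as $m\to\infty$. Write
$P=P_{\chi(z)}(m\zeta)$. Up to an error that can be made uniformly as small as we wish,
$D^2\tilde f$ is obtained from $D^2g$ by adding $S(P-1)$ to the last diagonal entry.

The matrix so obtained has the same $\xi$-block as $D^2g$, and its determinant is $P\det D^2g$. So
it is positive definite, uniformly in $m$, and we can ensure that $\tilde f\in\F$. By
(\ref{hess}) and the lower bound on $1-\chi$, its norm is $\ll R^{-\gamma}$. Hadamard's inequality
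gives $\det D^2g\ll R^{-\gamma\ell}\|z\|^{-\gamma}$. By (\ref{compare}), the curvatures of
$K^{\tilde f}$ over $U$ therefore satisfy
$$\sigma_j\ll R^{-\gamma j},\qquad\sigma_{d-1}\ll R^{-\gamma\ell}(1+\|z\|^{-\gamma}P),\qquad
\sigma_{d-1}\leq C_g(1+P),$$
where $C_g$ depends on $g$ but not on $A$.

The first bound shows that the part over $U$ contributes $\ll\varepsilon'$ to $N(\tilde f)$. Now
integrate the resulting bounds for $\sigma_{d-1}^{1/(d+1)}\sigma_j^2$. As $m\to\infty$, the factor
$P^{1/(d+1)}$ is replaced by its mean over a period. Over $A$, the second bound and
(\ref{gamma}) give a limit
$$\ll\int_AR^{-2\gamma j-\gamma'\ell}\big(1+R^{\gamma'}\|z\|^{-2\gamma'}\big)\,dz
\leq\int_U\Phi<\varepsilon' .$$
Over $U\setminus A$, the third bound gives a limit
$\ll C_g^{1/(d+1)}\int_{U\setminus A}R^{-2\gamma j}dz$. Since $2\gamma j<\beta$, we can fix $A$ so
that this is less than $\varepsilon'$. For large $m$ we still have
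$v_n(K^{\tilde f})>1/\varepsilon$, and $\tilde f$ has all the required properties.
\end{proof}

Start with $f_0(z)=\|z\|^2$, and obtain $f_k$ from $f_{k-1}$ by Lemma~\ref{step} with
$\varepsilon_k\leq2^{-k}$. Then $W(f_k)<W(f_0)+1$ and $N(f_k)<N(f_0)+1$. By the lemma and
Theorem~\ref{main}(ii), there are $n_k,n_k'>k$ with
$$v_{n_k}(K^{f_k})>k,\qquad v_{n_k'}(K^{f_k})<W(f_0)+2 .$$
Let the $\varepsilon_k$ decrease so quickly that the bodies $K^{f_k}$ converge to a convex body $K$
for which all these inequalities still hold. Then $\liminf v_n(K)<\infty=\limsup v_n(K)$, and
Theorem~\ref{main}(i) gives $W_{s,s}(K)\leq\liminf v_n(K)$.

Finally, let $q'=q/(q-1)$. Apply H\"older's inequality on $\partial K^{f_k}$ and use the weak
continuity of curvature measures. For every continuous $\phi$ on $\R^d$ we get
$$\Big|\int\phi\,dC_{s-1}(K,\cdot)\Big|\leq(N(f_0)+1)^{1/q}
\Big(\int_{\partial K}|\phi|^{q'}dy\Big)^{1/q'}.$$
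By duality, $C_{s-1}(K,\cdot)$ has a density in $L^q(\partial K)$.

\section{Proof of Theorem~\ref{strong}}

We have $\E V_s(K_n)-\E V_s(K_{n-1})=n^{-1}\int_K\E g_s$. Since $g_s$ vanishes on $K_{n-1}$,
$$\frac1\tau\int_K\E(g_s-g_{s,L})\leq\|g_s-g_{s,L}\|_{(n)}
\Big(\frac1\tau\int_K\Prob(x\notin K_{n-1})\,dx\Big)^{1/2}.$$
The last factor is bounded, by (\ref{miss}), (\ref{omega}) and Lemma~\ref{thick}. So the
truncation argument that follows Lemma~\ref{trunc} applies to first moments as well. It yields
\begin{multline*}
\lim_{n\to\infty}n^{\frac{d+3}{d+1}}\big(\E V_s(K_n)-\E V_s(K_{n-1})\big)\\
=\int_{\partial K}\sigma_{d-1}^{\frac1{d+1}}\sum_{|I|=d-s}k_I\int_0^\infty\E Z_I(a,\eta)\,da\,dy<\infty .
\end{multline*}
The inner integral depends only on $d$ and $|I|$. Since $\E V_s(K_n)\to V_s(K)$, summing these
increments from $n+1$ onwards gives (\ref{mean}). The constant agrees with $c_{d,s}$, as the case
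of the ball shows.

The almost sure statement follows as in \cite{Rei03,BFV10}. By Theorem~\ref{main}(ii) and
Chebyshev's inequality,
$$\Prob\big(|V_s(K_n)-\E V_s(K_n)|\geq\varepsilon\tau\big)\ll\varepsilon^{-2}n^{-\frac{d-1}{d+1}} .$$
This is summable along $n=k^4$, so the Borel--Cantelli lemma gives almost sure convergence along
the fourth powers. The sequence $V_s(K)-V_s(K_n)$ is nonincreasing and $(k+1)^4/k^4\to1$, so the
convergence extends to all $n$.

\end{document}
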